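# Measures are truth assignments: a short proof, and a correction, of the Gehrke–Jakl–Reggio duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehrke, Jakl and Reggio relate the Stone pairing of finite structures, by a retraction, to a space of measures dual to a logic of probabilistic quantifiers. We prove their duality from one elementary lemma on sets of rationals and ordinary Priestley duality. If the values of a measure are written as cuts, the measure axioms become the rules of the logic, and the two spaces to be compared are equal. The proof also shows that the published calculus omits a boundary case of one rule, without which the completeness theorem is false. We restore this case and prove the theorem for every bounded distributive lattice. We also determine exactly what the published rules axiomatise.

## 1. Introduction

### Previous results

The *Stone pairing* of Nešetřil and Ossona de Mendez [4] is
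$$\langle\varphi,A\rangle=\frac{|\{\bar a\in A^n: A\models\varphi(\bar a)\}|}{|A|^n},$$
where $A$ is a finite nonempty $\sigma$-structure and $\varphi$ has free variables among $v_1,\dots,v_n$. It turns $A$ into a finitely additive probability measure on the Lindenbaum–Tarski algebra $\mathrm{FO}(\sigma)$ of first-order formulas.

Gehrke, Jakl and Reggio [1] replace $[0,1]$ by a zero-dimensional space $\Gamma$. Their main result has three parts:

- The space of $\Gamma$-valued measures is dual to a logic with operators "the probability is at least $q$" [1, Theorem 6.4 and its Boolean version at the end of §6].
- This space retracts onto the space of classical measures [1, Theorem 4.10].
- The retraction carries a $\Gamma$-valued Stone pairing, constructed as in logic on words [5], to the classical one [1, Theorem 5.5].

The first part is the substantial one. The only proof I know is that of [1]; the conference version [2, Theorem 18] follows the same route, and the survey [3] refers to that work. It uses semicontinuity of two subtractions on $\Gamma$ and an adjoint addition, both obtained from the theory of canonical extensions. It then constructs a map from prime filters to measures and checks that this map is an isomorphism.

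### What is new

1. **A short proof.** Lemma 3 below gives compactness of the space of measures, soundness and completeness at once. No result of [1] is used. The only duality theorem needed is Priestley's, which [1] also uses.
2. **A necessary correction.** Theorem 6.4 of [1] is false as printed, already for the four-element Boolean algebra. Its rule (L4) must also be imposed when the threshold $p+q-r$ exceeds $1$, with the impossible atom read as false. We call this case (F). Adding it is our only change: the spaces, language, semantics and generality are those of [1]. Theorem 2 shows that the change is forced.

### Credit

Treating the values of a measure as rational cuts, and modularity as a family of sequents, is familiar from the work of Heckmann [6], Moshier and Jung [7], Vickers [8], and Coquand and Spitters [9, §2.1]. Those works concern real-valued valuations, for which the two cuts at a rational are not distinguished. We apply the idea to $\Gamma$, where they are distinguished and additivity is expressed by two different subtractions. Rule (F) is a lattice form of a standard axiom of probability logic, which says that an event and its complement cannot have probabilities summing to more than $1$; see [10].

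## 2. Definitions and statements

Let $Q=\mathbb Q\cap[0,1]$. The letters $p,q,r,s$ range over $Q$. Throughout, $D$ is a bounded distributive lattice, and homomorphisms preserve the bounds.

### The space Γ

In [1, §3], $\Gamma$ is the chain of symbols $\alpha^\circ$ for $\alpha\in Q$ and $\alpha^-$ for $\alpha\in(0,1]$. They are ordered by value, with $\alpha^-<\alpha^\circ$. The topology is generated by the sets $\{x:x\ge q^\circ\}$ and their complements.

We identify $x\in\Gamma$ with the set $\{q:q^\circ\le x\}$, so that
$$\alpha^\circ=Q\cap[0,\alpha],\qquad \alpha^-=Q\cap[0,\alpha).$$
Thus **$\Gamma$ is the set of nonempty initial segments of $Q$, with the order and topology inherited from $2^Q$.** Nonempty joins are unions, and the empty join is $0^\circ$.

Define $\gamma:\Gamma\to[0,1]$ and $\iota:[0,1]\to\Gamma$ by
$$\gamma(x)=\sup x,\qquad \iota(\alpha)=Q\cap[0,\alpha].$$
The two subtractions $x-y$ and $x\sim y$ of [1, §3.2] are defined, for $y\subseteq x$, by
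$$\alpha^\circ-\beta^\circ=(\alpha-\beta)^\circ,\qquad \alpha^--\beta^\circ=(\alpha-\beta)^-,\qquad x-\beta^-=\iota(\gamma(x)-\beta), \tag{1}$$
$$x\sim y=\bigvee\{x-r^\circ: r\in x\setminus y\}. \tag{2}$$

### Measures

Call $\mu:D\to\Gamma$ *normalised* if $\mu(0)=0^\circ$ and $\mu(1)=1^\circ$. A *$\Gamma$-valued measure* [1, Definition 4.1] is a monotone normalised map such that, for all $a,b\in D$,
$$\mu(a)\sim\mu(a\wedge b)\ \le\ \mu(a\vee b)-\mu(b), \tag{M1}$$
$$\mu(a\vee b)\sim\mu(b)\ \le\ \mu(a)-\mu(a\wedge b). \tag{M2}$$

A *classical measure* is a monotone map $m:D\to[0,1]$ with $m(0)=0$, $m(1)=1$ and
$$m(a)+m(b)=m(a\vee b)+m(a\wedge b).$$
The two kinds of measure form spaces $\mathcal M_\Gamma(D)\subseteq\Gamma^D$ and $\mathcal M_I(D)\subseteq[0,1]^D$, with the product order and topology.

### The logic

Formulas are built from atoms $\mathbb P_{\ge q}\,a$, for $a\in D$ and $q\in Q$, using $\wedge,\vee,\top,\bot$. The semantics is
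$$\mu\models\mathbb P_{\ge q}\,a\iff \mu(a)\ge q^\circ\iff q\in\mu(a).$$
The rules of [1, §6] are the following.

- **(L1)** $\mathbb P_{\ge q}\,a\vdash\mathbb P_{\ge p}\,a$ if $p\le q$.
- **(L2)** $\mathbb P_{\ge q}\,a\vdash\mathbb P_{\ge q}\,b$ if $a\le b$.
- **(L3)** $\top\vdash\mathbb P_{\ge0}\,0$; $\ \top\vdash\mathbb P_{\ge q}\,1$; and $\mathbb P_{\ge p}\,0\vdash\bot$ if $p>0$.
- **(L4)** $\mathbb P_{\ge p}\,a\wedge\mathbb P_{\ge q}\,b\vdash\mathbb P_{\ge p+q-r}(a\vee b)\vee\mathbb P_{\ge r}(a\wedge b)$ if $0\le p+q-r\le1$.
- **(L5)** $\mathbb P_{\ge p+q-r}(a\vee b)\wedge\mathbb P_{\ge r}(a\wedge b)\vdash\mathbb P_{\ge p}\,a\vee\mathbb P_{\ge q}\,b$ if $0\le p+q-r\le1$.

The omitted case of (L4) is:

- **(F)** $\mathbb P_{\ge p}\,a\wedge\mathbb P_{\ge q}\,b\vdash\mathbb P_{\ge r}(a\wedge b)$ if $p+q-r>1$.

Let $\mathbf P(D)$ be the Lindenbaum–Tarski algebra of (L1)–(L5) and (F). This is the bounded distributive lattice generated by the atoms subject to these rules, with $\vdash$ read as $\le$. Let $\mathbf B(D)$ be the Boolean algebra with the same presentation. The Boolean logic of [1] also has atoms $\mathbb P_{<q}\,a$, but its rule (L6) makes them abbreviations for $\neg\mathbb P_{\ge q}\,a$.

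### Results

**Theorem 1** (the main theorem of [1], with (F) restored). *Let $D$ be any bounded distributive lattice.*

**(a) Duality.** *$\mathcal M_\Gamma(D)$ is a Priestley space. The map $\theta\mapsto\{\mu:\mu\models\theta\}$ is an isomorphism from $\mathbf P(D)$ onto its lattice of clopen up-sets, and from $\mathbf B(D)$ onto its algebra of clopen sets. In particular, both calculi are sound and complete. The isomorphisms are natural in $D$.*

**(b) Retraction.** *The formulas $\gamma^\#(\mu)=\gamma\circ\mu$ and $\iota^\#(m)=\iota\circ m$ define monotone maps*
$$\gamma^\#:\mathcal M_\Gamma(D)\to\mathcal M_I(D),\qquad \iota^\#:\mathcal M_I(D)\to\mathcal M_\Gamma(D)$$
*with $\gamma^\#\iota^\#=\mathrm{id}$. The map $\gamma^\#$ is continuous, and both maps are continuous for the topologies of open down-sets.*

**(c) Stone pairing.** *For $D=\mathrm{FO}(\sigma)$, the maps $\gamma^\#$ and $\iota^\#$ exchange the $\Gamma$-valued Stone pairing (recalled in §4) and the classical one. The $\Gamma$-valued pairing is injective on isomorphism classes, and sends a finite structure to its complete theory in the probabilistic logic. Moreover, $\gamma^\#$ maps the closure of the finite structures in $\mathcal M_\Gamma(D)$ onto their closure in $\mathcal M_I(D)$.*

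**Theorem 2** (the calculus as printed). *Let $\mathbf P_0(D)$ be the lattice presented by (L1)–(L5) alone.*

**(i)** *Its Priestley dual is the space of monotone normalised maps $\mu:D\to\Gamma$ that satisfy (M2) always, and (M1) whenever $\mu(a\vee b)\ne1^\circ$.*

**(ii)** *The rules (L1)–(L5) are complete for $\mathcal M_\Gamma(D)$ if and only if $D$ is a chain.*

**(iii)** *If $D$ has nonzero elements $a,b$ with $a\wedge b=0$, then $\mathbf P_0(D)$ is not even abstractly isomorphic to the dual lattice of $\mathcal M_\Gamma(D)$.*

## 3. Proof of the duality

**Lemma 3.** *Let $u\subseteq x$ and $y\subseteq v$ in $\Gamma$. Then $x\sim u\le v-y$ if and only if, for all $p,q,r\in Q$ with $p+q-r\ge0$,*
$$p\in x,\quad q\in y,\quad r\notin u\quad\Longrightarrow\quad p+q-r\in v. \tag{$*$}$$

*Proof.* Definition (1) says that
$$v-y=\{t\in Q: t+q\in v\text{ for all }q\in y\}.$$
Indeed, the condition on the right means $t+\beta\in v$ if $y=\beta^\circ$, and $t+\beta\le\sup v$ if $y=\beta^-$. In particular, $x-r^\circ=\{p-r:p\in x,\ p\ge r\}$ for $r\in x$.

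By (2), the inequality $x\sim u\le v-y$ means that $x-r^\circ\subseteq v-y$ for all $r\in x\setminus u$. By the two formulas just given, this is exactly $(*)$ for the triples with $r\le p$. For $r>p$, the implication $(*)$ is automatic, since $0\le p+q-r<q\in y\subseteq v$. ∎

A truth assignment to the atoms is the same thing as a map $\mu:D\to2^Q$, where $\mu(a)$ is the set of $q$ for which $\mathbb P_{\ge q}\,a$ is true.

**Proposition 4.** *A map $\mu:D\to2^Q$ satisfies (L1)–(L5) and (F) if and only if it is a $\Gamma$-valued measure.*

*Proof.* Rules (L1)–(L3) say that each $\mu(a)$ is an initial segment, that $\mu$ is monotone, and that $\mu(0)=\{0\}$ and $\mu(1)=Q$. Equivalently, $\mu$ is a monotone normalised map into $\Gamma$. Assume this, and fix $a,b\in D$.

By Lemma 3, (M1) says that whenever $p+q-r\ge0$,
$$p\in\mu(a),\quad q\in\mu(b),\quad r\notin\mu(a\wedge b)\quad\Longrightarrow\quad p+q-r\in\mu(a\vee b).$$
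For $p+q-r\le1$ this is (L4). For $p+q-r>1$ the conclusion is false, so it is (F).

By Lemma 3 again, (M2) says that whenever $s+r-q\ge0$,
$$s\in\mu(a\vee b),\quad r\in\mu(a\wedge b),\quad q\notin\mu(b)\quad\Longrightarrow\quad s+r-q\in\mu(a).$$
Here the hypotheses give $r\in\mu(b)$, hence $r<q$, so the case $s+r-q>1$ does not arise. Putting $p=s+r-q$, we obtain exactly (L5). ∎

We now use the following standard theorem.

> **Priestley's representation theorem** [11]. For a bounded distributive lattice $L$, the set $\operatorname{Hom}(L,2)$, with the order and topology inherited from $2^L$, is a Priestley space: it is compact, and whenever $h\not\le k$ some clopen up-set contains $h$ but not $k$. The map $\ell\mapsto\{h:h(\ell)=1\}$ is an isomorphism from $L$ onto the lattice of clopen up-sets. If $L$ is Boolean, the order is equality, and this is Stone's theorem.

**Proof of Theorem 1(a).** By the definition of a presentation, homomorphisms $\mathbf P(D)\to2$ are the truth assignments satisfying the rules. Every element of $\mathbf P(D)$ is a finite lattice combination of atoms. Hence the order and topology of $\operatorname{Hom}(\mathbf P(D),2)$ are determined by the atoms, that is, inherited from $(2^Q)^D$. So are those of $\mathcal M_\Gamma(D)$. Proposition 4 therefore gives an equality of ordered spaces,
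$$\operatorname{Hom}(\mathbf P(D),2)=\mathcal M_\Gamma(D).$$
In the same way, $\operatorname{Hom}(\mathbf B(D),2)=\mathcal M_\Gamma(D)$ as topological spaces. Now apply the representation theorem.

For naturality, let $f:D\to E$ be a homomorphism. The substitution $\mathbb P_{\ge q}\,a\mapsto\mathbb P_{\ge q}\,f(a)$ sends rules to rules, and its dual is $\mu\mapsto\mu\circ f$. ∎

## 4. The retraction and the Stone pairing

**Proof of Theorem 1(b).** For $y\subseteq x$ we have
$$\gamma(x-y)=\gamma(x)-\gamma(y)=\gamma(x\sim y).$$
The first equality is read off from (1). The second is trivial if $x=y$, and otherwise follows from (2) because $\inf(x\setminus y)=\sup y$. Applying $\gamma$ to (M1) and (M2) thus shows that $\gamma\circ\mu$ is a classical measure for every $\mu\in\mathcal M_\Gamma(D)$.

Conversely, let $m$ be a classical measure. Then $\iota\circ m$ is monotone and normalised. If $p\le m(a)$, $q\le m(b)$ and $r>m(a\wedge b)$, then $p+q-r<m(a\vee b)$. If $s\le m(a\vee b)$, $r\le m(a\wedge b)$ and $q>m(b)$, then $s+r-q<m(a)$. By Lemma 3, these give (M1) and (M2) for $\iota\circ m$.

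So both maps are well defined. They are clearly monotone, and they satisfy
$$\gamma^\#\iota^\#(m)=m,\qquad \mu\le\iota^\#\gamma^\#(\mu). \tag{3}$$

For $\alpha\in[0,1]$, we have $\gamma(x)>\alpha$ if and only if $x$ contains some $q>\alpha$. Likewise $\gamma(x)<\alpha$ if and only if $x$ omits some $q<\alpha$. These are open conditions, so $\gamma$ and $\gamma^\#$ are continuous. Being monotone, $\gamma^\#$ is also continuous for the topologies of open down-sets.

Finally, let $C\subseteq\mathcal M_\Gamma(D)$ be a closed up-set. By (3), $(\iota^\#)^{-1}(C)=\gamma^\#(C)$. The left side is an up-set. The right side is compact by part (a), hence closed. Taking complements gives the required continuity of $\iota^\#$. ∎

The $\Gamma$-valued Stone pairing $\langle-,A\rangle_\Gamma$ is constructed in [1, §5.1] in the same two steps as the recognisers for semiring quantifiers on words [5].

1. Each tuple in $A^n$ places weight $(|A|^{-n})^\circ$ on its $n$-type. Adding weights by $p^\circ+q^\circ=(p+q)^\circ$ gives a function on sets of $n$-types.
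2. This function is restricted to the sets defined by formulas, and the restrictions are glued over all $n$.

**Proof of Theorem 1(c).** For a set $K$ of $n$-types, put
$$c_n(K)=\frac{|\{\bar a\in A^n:\operatorname{tp}(\bar a)\in K\}|}{|A|^n}.$$
This is a classical measure with rational values. The first step produces $\iota^\#(c_n)$, which is a measure by (b). Its value on the set defined by $\varphi$ is $\langle\varphi,A\rangle^\circ$. This does not depend on $n$, since an unused variable multiplies numerator and denominator by $|A|$. The second step is therefore well defined, and
$$\langle-,A\rangle_\Gamma=\iota^\#\langle-,A\rangle,\qquad \gamma^\#\langle-,A\rangle_\Gamma=\langle-,A\rangle .$$

The point $\langle-,A\rangle_\Gamma$ satisfies $\mathbb P_{\ge q}\,\varphi$ exactly when $\langle\varphi,A\rangle\ge q$. Under the identification in (a), it is thus the complete theory of $A$ in the probabilistic logic. It determines the first-order sentences true in $A$, and hence the finite structure $A$ up to isomorphism.

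Finally, $\gamma^\#$ is a continuous map from a compact space to a Hausdorff space, so $\gamma^\#(\overline S)=\overline{\gamma^\#(S)}$ for every set $S$. ∎

This completes the proof of Theorem 1.

## 5. Why (F) is necessary

This section is not used in the proof of Theorem 1.

**Proof of Theorem 2.**

(i) By the argument of §3, it suffices to compare (L4) with (M1) for a monotone normalised $\mu$ and fixed $a,b$. If $\mu(a\vee b)=1^\circ$, then (L4) holds trivially.

Otherwise $1\notin\mu(a\vee b)$, and we claim that (L4) implies (F). Let $p\in\mu(a)$, $q\in\mu(b)$ and $p+q-r>1$. Put $p'=1+r-q$. Then $0\le p'<p$, so $p'\in\mu(a)$. Since $p'+q-r=1\notin\mu(a\vee b)$, rule (L4) for $p',q,r$ gives $r\in\mu(a\wedge b)$, as claimed. So in this case (L4) is equivalent to (M1).

(ii) Suppose $D$ is a chain. Then $a\wedge b\in\{a,b\}$, and $p+q-r>1$ implies $r<\min(p,q)$. So (F) follows from (L1), and Theorem 1 gives completeness.

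Now suppose that $a,b\in D$ are incomparable. Define
$$\nu(c)=\begin{cases}0^\circ&\text{if }c\le a\wedge b,\\ 1^\circ&\text{otherwise.}\end{cases}$$
This map is monotone and normalised, so it satisfies (L1)–(L3). Consider (L4) and (L5) for a pair $c,d$.

- If $\nu(c)$ or $\nu(d)$ is $1^\circ$, then so is $\nu(c\vee d)$, and the conclusions of both rules hold.
- Otherwise $\nu$ takes the value $0^\circ$ at $c$, $d$, $c\vee d$ and $c\wedge d$. The premise of either rule, with its side condition, then forces $p=q=r=0$, and the conclusion holds.

Thus $\nu$ satisfies (L1)–(L5). But it refutes
$$\mathbb P_{\ge1}\,a\wedge\mathbb P_{\ge1}\,b\ \vdash\ \mathbb P_{\ge1/2}(a\wedge b). \tag{4}$$
This sequent is an instance of (F), so it is valid in $\mathcal M_\Gamma(D)$. Hence (L1)–(L5) are incomplete.

(iii) Such $a,b$ are incomparable. The map $\nu$ above takes the value $1^\circ$ at every nonzero element, so it is the greatest point of the dual of $\mathbf P_0(D)$.

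On the other hand, $\mathcal M_\Gamma(D)$ has no greatest point. Since $a\ne0$, some homomorphism $h:D\to\{0,1\}$ has $h(a)=1$. It is a classical measure, so $\iota\circ h$ is a $\Gamma$-valued measure with value $1^\circ$ at $a$. The same applies to $b$. A greatest measure would take the value $1^\circ$ at both $a$ and $b$, and $0^\circ$ at $a\wedge b$, contradicting (4). The two dual spaces are not order-isomorphic, so the lattices are not isomorphic. ∎

The same assignment $\nu$ applies to the Boolean calculus for $\mathrm{FO}(\sigma)$ printed in [1]. That calculus is consistent with
$$\mathbb P_{\ge1}(v_1=v_2)\ \wedge\ \mathbb P_{\ge1}(v_1\ne v_2).$$
The gap in [1] is at the end of the proof of Proposition 6.3, where (L4) is applied without checking that $p+q-r\le1$.

The repair is unique up to interderivability: by Theorem 1(a), any sound and complete calculus in this language derives the same sequents as (L1)–(L5) with (F). Enlarging the space of measures instead would destroy the retraction, because $\gamma\circ\nu$ is not additive.

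## 6. Comparison with the original proof

| Step of the duality | In [1] | Here |
|---|---|---|
| $\mathcal M_\Gamma(D)$ is a Priestley space | Semicontinuity of both subtractions (Lemma 3.2, via the appendices), Nachbin's separation theorem (Lemma 4.2), Proposition 4.3 | No separate argument |
| Soundness | Lemma 6.1, using an addition adjoint to subtraction (Lemma 5.1, proved in Appendix B) | Lemma 3, left to right |
| Prime filters give measures | Lemma 5.1, exchange of suprema and infima (Lemma 6.2), Proposition 6.3 | Lemma 3, right to left |
| The comparison map is an isomorphism | Separate proofs of order embedding, surjectivity and continuity (Theorem 6.4) | It is the identity on a subset of $(2^Q)^D$ |

The appendices of [1] also explain why $\Gamma$ and its two subtractions are the natural definitions. That explanation keeps its interest, but the proof of the theorem does not need it.

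## References

[1] M. Gehrke, T. Jakl, L. Reggio, *A duality theoretic view on limits of finite structures*, Logical Methods in Computer Science 18(1) (2022), 16:1–16:38. arXiv:2012.09975.

[2] M. Gehrke, T. Jakl, L. Reggio, *A duality theoretic view on limits of finite structures*, FoSSaCS 2020, 299–318. arXiv:1907.04036.

[3] M. Gehrke, T. Jakl, L. Reggio, *A Cook's tour of duality in logic: from quantifiers, through Vietoris, to measures*, arXiv:2007.15415.

[4] J. Nešetřil, P. Ossona de Mendez, *A unified approach to structural limits and limits of graphs with bounded tree-depth*, Memoirs of the American Mathematical Society 263 (2020).

[5] M. Gehrke, D. Petrişan, L. Reggio, *Quantifiers on languages and codensity monads*, LICS 2017.

[6] R. Heckmann, *Probabilistic power domains, information systems, and locales*, MFPS 1993, Lecture Notes in Computer Science 802.

[7] M. A. Moshier, A. Jung, *A logic for probabilities in semantics*, CSL 2002, Lecture Notes in Computer Science 2471.

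[8] S. Vickers, *A localic theory of lower and upper integrals*, Mathematical Logic Quarterly 54 (2008), 109–123.

[9] T. Coquand, B. Spitters, *Integrals and valuations*, Journal of Logic and Analysis 1 (2009). arXiv:0808.1522.

[10] A. Heifetz, P. Mongin, *Probability logic for type spaces*, Games and Economic Behavior 35 (2001), 31–53.

[11] H. A. Priestley, *Representation of distributive lattices by means of ordered Stone spaces*, Bulletin of the London Mathematical Society 2 (1970), 186–190.
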